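\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\Fiid}{\mathcal{F}_{\mathsf{SW}}^{\mathsf{iid}}}

\begin{document}
\title{Slepian--Wolf Optimality in Multiterminal Distributed Computing Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic question in distributed function computation is whether computing a function of correlated sources is any cheaper than reproducing them. We prove that no algorithm answers this question for a given function and a given source. The result holds for ten terminals, for i.i.d.\ sources with positive rational probabilities, and for functions that are modulo-two sums of local functions. The instances on which Slepian--Wolf coding is optimal cannot even be enumerated, so no sound and mechanically checkable method of proving converses covers all of them. The main tool is a source for which any improvement on the Slepian--Wolf region, however small, yields an approximate solution of a prescribed system of entropy constraints. We also show that the Han--Kobayashi classification problem, which quantifies over all positive i.i.d.\ sources, is coNP-hard when the number of terminals is unbounded and the function is given by the pairs of inputs that it identifies.
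\end{abstract}

\section{Introduction}

Suppose that $L$ terminals observe correlated sources and encode them separately, and that a decoder wants a function of the observations. Every rate tuple in the Slepian--Wolf (SW) region \cite{SW} suffices, since it lets the decoder recover the observations themselves. K\"orner and Marton \cite{KM} found that linear codes can do better for the modulo-two sum. Much of the later theory tries to tell when such an improvement exists.

Han and Kobayashi \cite{HK} asked for which functions the SW region is optimal for \emph{every} positive i.i.d.\ source. They settled the question for two terminals and gave separate necessary and sufficient conditions for more. Kuzuoka and Watanabe \cite{KW15,KW16} studied the wider class of smooth sources. Watanabe \cite{Wat} developed a general converse method, which classifies all functions for smooth sources and enlarges the sufficient condition for i.i.d.\ sources.

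These dichotomies do not tell us whether an improvement exists for the source at hand. That problem is singled out in \cite{Wat} as the harder one, and at the time it was open even for the sum of two bits. Sufficient conditions for SW optimality in the modulo-sum problem appear in \cite[Problem 16.23]{CK} and \cite{NW}. Recently Tsujino and Watanabe \cite{TW} solved the binary case: for source probabilities $p_{xy}$, the SW region is optimal if and only if
\[
(p_{00}-p_{10})(p_{01}-p_{11})\ge0\quad\text{or}\quad(p_{00}-p_{01})(p_{10}-p_{11})\ge0 .
\]
Thus SW optimality can have a simple criterion even where the rate region is unknown. This raises three questions.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item Is there a criterion for an arbitrary function and an arbitrary positive source?
\item Failing that, can converse methods be strengthened until they prove SW optimality whenever it holds?
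\item Does the Han--Kobayashi problem for many terminals have a test as simple as the one for smooth sources?
\end{enumerate}
We answer the first two questions in the negative (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). For the third, we show that there is no polynomial-time test on the list of identified pairs unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:np}).

Undecidability is known for network coding and conditional information inequalities \cite{Li,KY}. Recent preprints establish it for unconditional inequalities and index coding thresholds \cite{Bag}, and establish uncomputability of quantum capacity \cite{Quantum} and of Gaussian network capacity \cite{Gauss}. Like \cite{Quantum}, we start from the undecidability of subgroup tests, due to Bowen, Chapman, Lubotzky and Vidick \cite{AL1} and Bowen, Chapman and Vidick \cite{AL2}. The strategy of recovering permutations from the entropies of randomly sampled coordinates also appears in \cite{Quantum}; we prove the version that we need in the appendix.

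The main new step is Theorem~\ref{thm:general}, which connects entropy constraints to SW optimality. Hardness of computing a rate region does not give this connection. Our threshold is fixed by the source, and it must be met exactly. A code may beat it by leaving a tiny, randomly located part of the source undetermined, as the codes of \cite{TW} do. We construct a source for which that part, however small, must contain a solution to the undecidable problem.

\subsection*{Organization of Paper}
Section~\ref{sec:form} states the problem and Section~\ref{sec:over} explains the idea. Section~\ref{sec:gen} contains the general reduction. Section~\ref{sec:given} applies it to a given source, and Section~\ref{sec:all} treats classification over all sources. Auxiliary lemmas are in the appendix.

\subsection*{Notations}
We write $[n]=\{1,\dots,n\}$. Logarithms are binary, $h$ is the binary entropy function, and $D(\cdot\|\cdot)$ is divergence. The field with $q$ elements is $\F_q$. A set used as a subscript selects coordinates. Constants in $O(\cdot)$ are absolute, whereas $o(n)$ may depend on the source and the sequence of codes.

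\section{Problem Formulation}\label{sec:form}

Let $\cL$ be a finite set of terminals with finite alphabets $\mathcal X_\ell$. An \emph{instance} $(f,P)$ consists of a function $f$ and a strictly positive distribution $P$ on $\prod_\ell\mathcal X_\ell$. As input to an algorithm, both are given by tables and $P$ is rational.

The source $X_\cL^n$ is i.i.d.\ with law $P$. Terminal $\ell$ sends a function $M_\ell$ of $X_\ell^n$. From these messages the decoder must recover the $n$ values of $f$, with block error probability tending to zero. Let $\mathcal R(f,P)$ be the closure of the set of rate tuples of such codes. It contains
\[
\mathcal R_{\mathsf{SW}}(P)=\Big\{R:\ \sum_{\ell\in\cA}R_\ell\ge H(X_\cA|X_{\cA^c})\ \text{ for all }\cA\subseteq\cL\Big\}.
\]

\begin{definition}[SW Optimality]
An instance is \emph{SW-optimal} if $\mathcal R(f,P)=\mathcal R_{\mathsf{SW}}(P)$. As in \cite{Wat}, $\Fiid$ is the class of functions $f$ such that $(f,P)$ is SW-optimal for every positive $P$.
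\end{definition}

We have $H(X_\cL^n|M_\cL)\ge nH(X_\cA|X_{\cA^c})-H(M_\cA)$ for every $\cA$. Hence an instance that is not SW-optimal has codes with vanishing error such that
\begin{equation}\label{eq:amb}
H(X_\cL^n|M_\cL)\ge cn\qquad\text{for some $c>0$ and all large $n$.}
\end{equation}

We call $f$ a \emph{modulo-sum of local functions} if $f(x_\cL)=\sum_\ell g_\ell(x_\ell)$, where the $g_\ell$ take values in a vector space over $\F_2$.

\section{An Overview of The Approach}\label{sec:over}

A central terminal observes $U,V\in\F_{2^t}$ and a nonzero multiplier $\Lambda$, and the function reveals $\Lambda$ and $V+\Lambda U$. Two other terminals observe masked copies of $U$ and $V$. The function also reveals the masks, about each of which the central terminal knows roughly $t/2$ bits.

Suppose that a code beats the SW region. Then the decoder has two plausible candidates for the source, which differ at some set $\cI$ of times. Each of the two outer terminals must make its mask decodable, so the difference between its two candidates has entropy at most about $t|\cI|/2$. But the two differences together determine $\Lambda$ on $\cI$, so their joint entropy is at least about $t|\cI|$. They are therefore nearly independent.

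On the other hand, both differences have support \emph{exactly} $\cI$, because $\Lambda\ne0$. So $\cI$ has entropy much smaller than $t|\cI|$, regardless of how small $|\cI|/n$ is. We can afford to condition on it, and what remains is a distribution of about $t/2$ bits per letter on $\cI$. Each further terminal imposes one entropy constraint on this distribution. Seven such constraints suffice to make it describe a tuple of permutations that passes a subgroup test.

\section{General Result}\label{sec:gen}

Fix $m\ge1$ and put $k=2m$.

\begin{definition}[Test]
A \emph{test} $\tau=(\pi,\psi)$ is a random pair of $k\times k$ binary matrices with a rational distribution. For a random vector $X\in(\F_2^k)^N$, let $\tau_i=(\pi_i,\psi_i)$, $i\in[N]$, be independent copies of $\tau$ that are independent of $X$, and put
\[
H_\tau(X)=H\big((\pi_iX_i)_{i\in[N]}\,\big|\,(\psi_i\pi_iX_i,\tau_i)_{i\in[N]}\big).
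\]
For a subspace $K$, we write $H_\tau(K)$ for this quantity when $X$ is uniform on $K$.
\end{definition}

\begin{definition}[System]
A \emph{system} is a list of tests $\tau^1,\dots,\tau^J$ and rational numbers $a_1,\dots,a_J\ge0$. A \emph{linear solution} is a subspace $K\subseteq(\F_2^k)^N$, for some $N\ge1$, with $\dim K=mN$ and $H_{\tau^j}(K)\le a_jN$ for all $j$. An \emph{$\epsilon$-solution} is any random $X\in(\F_2^k)^N$, for some $N\ge1$, with
\[
|H(X)-mN|\le\epsilon N,\qquad H_{\tau^j}(X)\le(a_j+\epsilon)N\quad(j\in[J]).
\]
\end{definition}

\begin{theorem}\label{thm:general}
From a system with $J$ tests and a rational $\epsilon>0$, one can compute an instance with $J+3$ terminals, whose function is a modulo-sum of local functions, such that:
\begin{enumerate}
\item if the system has no $\epsilon$-solution, then the instance is SW-optimal;
\item if the system has a linear solution, then the sum rate $H(X_\cL)-1$ is achievable.
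\end{enumerate}
\end{theorem}

\subsection{Construction of the Instance}

For an integer $r$ put
\[
t=kr,\quad \kappa=\lceil r^{2/3}\rceil,\quad b=t/2+\kappa,\quad s=2\kappa+2\log r+2,\quad\alpha=\sqrt{s/r}.
\]
Choose $r$ so large that $b\le t$, $\alpha\le1/2$, and
\begin{align}
(s+1)/r+2h(\alpha)+6k^2\alpha&<\epsilon,\label{eq:r1}\\
kJ+2(J+2)(2+6k+k\sqrt r)+2&\le\kappa.\label{eq:r2}
\end{align}
Identify the field $\F=\F_{2^t}$ with the vector space $(\F_2^k)^r$, and call its $r$ components \emph{layers}.

The terminals are a \emph{center} $0$ and \emph{leaves} $j\in[J]\cup\{\su,\sv\}$. Put $b_j=\lceil ra_j\rceil$ for $j\in[J]$. Put $b_\su=b_\sv=b$, and let $\tau^\su=\tau^\sv$ be the constant test $(I,0)$. One source letter is generated as follows, all draws being independent.
\begin{itemize}
\item Draw $U,V$ uniformly from $\F$, and $\Lambda$ uniformly from $\F\setminus\{0\}$.
\item For each leaf $j$, draw a uniform $W_j\in\F$ and a uniform $b_j\times t$ binary matrix $G_j$.
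\item Draw a list $\theta_j$ of $r$ independent copies of $\tau^j$, one per layer. It defines block-diagonal matrices $\Pi_j,\Psi_j$ acting on $\F$. Let $\tilde\theta_j$ be $\theta_j$ with probability $1-1/r$, and a fresh list otherwise.
\item Draw $\eta_j\in\F_2^t$ and $\eta_j'\in\F_2^{b_j}$, each set to zero with probability $1-1/r$ and uniform otherwise.
\end{itemize}
Define
\[
D_j=W_j+\Pi_jU\ \ (j\ne\sv),\qquad D_\sv=W_\sv+V,\qquad Y_j=(\Psi_jD_j+\eta_j,\ G_jD_j+\eta_j').
\]
The observations and the function are
\begin{gather*}
X_0=\big(U,V,\Lambda,(\theta_j,G_j,Y_j)_j\big),\qquad X_j=(\tilde\theta_j,W_j),\\
f(X_\cL)=\big(\Lambda,\ V+\Lambda U,\ (\theta_j,\tilde\theta_j,G_j,Y_j,D_j)_j\big).
\end{gather*}
The alphabets of $\theta_j$ and $\tilde\theta_j$ are their common support. Because of the noise, every tuple of observations has positive rational probability. Every component of $f$ is either local or a sum of two local quantities. After symbols are written as bit strings, $f$ is therefore a modulo-sum of local functions.

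In the rest of this section the letters above denote blocks of length $n$, and operations act at each time separately.

\subsection{Proof of Converse Part of Theorem \ref{thm:general}}

Suppose that the instance is not SW-optimal, and take codes satisfying \eqref{eq:amb}. We shall construct an $\epsilon$-solution.

\emph{Step 1: Each leaf is decodable.}
The message $M_j$ and the observations of all other terminals determine $D_j$, and hence $W_j$, with vanishing error. The tuple $(W_j,\theta_j,\tilde\theta_j,G_j,\eta_j,\eta_j')$ is independent of all the remaining draws. Given those draws and $(\theta_j,G_j)$, the variable $Y_j$ is equivalent to $(\Psi_jW_j+\eta_j,G_jW_j+\eta_j')$. Fano's inequality thus gives
\begin{equation}\label{eq:dec}
H(W_j\,|\,M_j,\theta_j,\tilde\theta_j,G_j,\Psi_jW_j+\eta_j,G_jW_j+\eta_j')=o(n).
\end{equation}

\emph{Step 2: A second candidate.}
Let $E=(D_j,\theta_j,\tilde\theta_j)_j$, and let $M$ be the tuple of messages of the leaves. Then $E$ is independent of $(U,V,\Lambda)$, and $M$ is a function of $(U,V,E)$. Put
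\[
C=(M,E,\Lambda,V+\Lambda U).
\]
The messages and the function values determine $C$, while $U$ and the function values determine the whole source. So \eqref{eq:amb} implies $H(U|C)\ge cn-o(n)$.

Draw $(U',V')$ from the law of $(U,V)$ given $C$, conditionally independently of everything else. Given $C$, the two pairs are exchangeable, and they produce the same messages $M$. They satisfy $V+V'=\Lambda(U+U')$, so
\[
\cI:=\{i:U_i\ne U_i'\}=\{i:V_i\ne V_i'\}.
\]
Let $d=\E|\cI|$. Since $H(U|C)=H(U|C,U')\le nh(d/n)+td$, the ratio $d/n$ is bounded away from zero. All $o(n)$ terms are therefore $o(d)$.

The two pairs together determine $\Lambda_\cI$. Consequently
\begin{equation}\label{eq:joint}
H(U',V'|U,V,E)\ge I(U',V';\Lambda|U,V,E)\ge d\log(2^t-1)\ge(t-1)d.
\end{equation}

\emph{Step 3: The set $\cI$ has small entropy.}
Let $Z=(U,V,D_\su,D_\sv)$. We claim that
\begin{equation}\label{eq:single}
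H(U'|Z),\ H(V'|Z)\ \le\ (b+\log r)d+o(n).
\end{equation}
Write $W=W_\su$ and $W'=U'+D_\su$. Exchangeability gives $H(U'|Z)\le H(W'|W)=H(W|W')$. Consider the channel $Q$ that maps a letter $w$ to $(G_\su,G_\su w+\eta_\su')$, and let $\hat Y$ be its output on the block $W$. The channel randomness is independent of $(W,W')$. Given the matrix, each output has probability at least $2^{-b}/r$, so $D(Q_w\|Q_{w'})\le b+\log r$. The block $W'$ determines $M_\su$, and $\Psi_\su=0$. Hence \eqref{eq:dec} yields
\[
H(W|W')\le I(W;\hat Y|W')+o(n)\le\E\sum_{i=1}^nD(Q_{W_i}\|Q_{W_i'})+o(n)\le(b+\log r)d+o(n).
\]
The middle inequality is the usual bound for capacity per unit cost \cite{Verdu}. The same argument applies to $V'$, which proves \eqref{eq:single}.

Given $Z$, each of $U'$ and $V'$ determines $\cI$. By \eqref{eq:joint} and \eqref{eq:single}, for large $n$,
\begin{equation}\label{eq:supp}
H(\cI|Z)\le I(U';V'|Z)\le(2b+2\log r-t+1)d+o(n)\le sd.
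\end{equation}

\emph{Step 4: Restriction to $\cI$.}
Put $T=(D_\su,M_\su,\cI,U_{\cI^c})$. This is a function of $(Z,\cI)$, and it is unchanged when the two candidates are exchanged. We have
\begin{align}
H(U|T)&\le bd+o(n),\label{eq:up}\\
H(\Pi_jU\,|\,\Psi_j\Pi_jU,T,M,E)&\le b_jd+o(n)\qquad(j\in[J]).\label{eq:upj}
\end{align}
Indeed, the left sides are conditional entropies of $W_\su$ and $W_j$. In each case the conditioning fixes that block outside $\cI$. It also determines the message, the two lists and $\Psi_jW_j$ appearing in \eqref{eq:dec}. The triple $(G_j,\eta_j,\eta_j')$ is independent of all these variables, and $G_jW_j$ then supplies at most $b_jd$ further bits.

Next, $(T,M,E)$ is a function of $(U,V,E,V')$. By exchangeability, \eqref{eq:joint} and \eqref{eq:single},
\[
H(U|T,M,E)=H(U'|T,M,E)\ge H(U'|U,V,E,V')\ge(t-1-b-\log r)d-o(n).
\]
Comparing this with \eqref{eq:up}, we obtain for large $n$
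\begin{equation}\label{eq:tight}
|H(U|T)-mrd|\le sd,\qquad I(U;M,E|T)\le sd.
\end{equation}
For each value of $T$, let $X^T$ have the conditional law of $U_\cI$. We view it as a vector of $r|\cI|$ elements of $\F_2^k$.

\emph{Step 5: The tests.}
Fix $j\in[J]$, and let $\vartheta$ be the restriction of $\theta_j$ to $\cI\times[r]$. Form two lists $\xi,\zeta$ indexed by $\cI\times[r]$. At an index where $\vartheta$ has entry $(\pi,\psi)$ and $U$ has entry $x$, their entries are $(\pi,\psi,\pi x)$ and $(\pi,\psi,\psi\pi x)$, respectively. Since $\vartheta$ is a function of $(E,T)$,
\[
I(\xi;M,E|\zeta,T)\le I(U;M,E|\vartheta,T)\le I(U;M,E|T).
\]
Thus \eqref{eq:upj} and \eqref{eq:tight} give
\begin{equation}\label{eq:xi}
H(\xi|T)-H(\zeta|T)=H(\xi|\zeta,T)\le(b_j+s)d+o(n).
\end{equation}

It remains to remove the dependence between $\vartheta$ and $(U,T)$. As $\theta_j$ is independent of $Z$, \eqref{eq:supp} implies $I(\theta_j;Z,\cI)\le sd$. So the law of $\vartheta$ given $(Z,\cI)$ has expected divergence at most $sd$ from the law of independent copies of $\tau^j$. Apply Lemma~\ref{lem:marton} for each value of $(Z,\cI)$, and then the Cauchy--Schwarz inequality. We obtain $\bar\vartheta$ which, given $(Z,\cI)$, consists of independent copies of $\tau^j$, and which differs from $\vartheta$ in at most $\sqrt{rd\cdot sd}=\alpha rd$ entries on average.

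Define $\bar\xi,\bar\zeta$ using $\bar\vartheta$ in place of $\vartheta$. Since $(U,T)$ is a function of $(Z,\cI)$,
\[
\E H_{\tau^j}(X^T)=H(\bar\xi|T)-H(\bar\zeta|T).
\]
Each entry of these lists takes at most $2^{3k^2}$ values. By Fano's inequality for each entry and concavity of $h$, replacing $\vartheta$ by $\bar\vartheta$ changes each of the two entropies by at most $rd\,(h(\alpha)+3k^2\alpha)$. From \eqref{eq:r1}, \eqref{eq:tight} and \eqref{eq:xi} we conclude that, for large $n$,
\[
\Big|\frac{\E H(X^T)}{rd}-m\Big|<\epsilon,\qquad\frac{\E H_{\tau^j}(X^T)}{rd}<a_j+\epsilon\quad(j\in[J]).
\]
Here $rd$ is the expected length of $X^T$. Length, entropy and $H_\tau$ are all additive under concatenation of independent vectors. Concatenating independent copies of the vectors $X^T$, in proportions close enough to the law of $T$, produces an $\epsilon$-solution. \qed

\subsection{Proof of Achievability Part of Theorem \ref{thm:general}}

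Let $K\subseteq(\F_2^k)^N$ be a linear solution. Note that $r$ was chosen without knowing $N$. We therefore spread copies of $K$ over time.

In each layer, cut $[n]$ into consecutive intervals of length $N$, with an offset that is uniform modulo $N$ and independent across layers. Put a copy of $K$ on each complete interval and the zero space on the remaining positions. The direct sum is a binary subspace $\cK\subseteq\F^n$ with $\dim\cK\ge tn/2-tN$. Also let $\cK'=\mathcal V^n$, where $\mathcal V\subseteq\F$ is a binary subspace of dimension $b$. We average over the offsets and fix them at the end.

Let $\tilde\Pi_j,\tilde\Psi_j$ be the matrices defined by $\tilde\theta_j$. We apply Lemma~\ref{lem:ah} with the differences $D_j$ and the following descriptions, whose tuple we call $O$.
\begin{itemize}
\item The center describes $\Lambda$, $V+\Lambda U$, all $(\theta_j,G_j,Y_j)$, $U\bmod\cK$ and $V\bmod\cK'$.
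\item Leaf $j\ne\sv$ describes $\tilde\theta_j$ and $W_j\bmod\tilde\Pi_j\cK$.
\item Leaf $\sv$ describes $W_\sv\bmod\cK'$.
\end{itemize}
Together with the $D_j$, these determine the function values.

We first bound $H(X_\cL^n|O)$ from below. Let $\mathcal N$ be the space of $u\in\cK$ such that $\Lambda u\in\cK'$ and $u$ vanishes at every time where some $\tilde\theta_j\ne\theta_j$. It is determined by $O$. For $u\in\mathcal N$, add $u$ to $U$, add $\Lambda u$ to $V$ and $W_\sv$, and add $\Pi_ju=\tilde\Pi_ju$ to every other $W_j$. This changes neither the $D_j$, nor the probability of the source block, nor $O$. Counting linear constraints, we get
\begin{equation}\label{eq:gain}
H(X_\cL^n|O)\ge\E\dim\mathcal N\ge\frac{tn}2-tN-(t-b)n-\frac{tJn}r=(\kappa-kJ)n-tN.
\end{equation}

We next bound $H(D_j|O)$ for $j\ne\sv$. Reveal the set of times at which $\tilde\theta_j\ne\theta_j$ or $(\eta_j,\eta_j')\ne0$, and the values of $U$ and $W_j$ at those times. This costs at most $n+2t\cdot3n/r=(1+6k)n$ bits. Afterwards $D_j$ is equivalent to $\tilde D=W_j+\tilde\Pi_jU$. Moreover $\tilde\Psi_j\tilde D$, $G_j\tilde D$ and $\tilde D\bmod\tilde\Pi_j\cK$ are known. The remaining entropy is thus at most
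\[
\E\dim(\mathcal M\cap\ker G_j),\qquad\text{where }\mathcal M=\tilde\Pi_j\cK\cap\ker\tilde\Psi_j .
\]
Let $\mathcal V_i=\{v_i:v\in\mathcal M,\ v_1=\dots=v_{i-1}=0\}$. Then $\dim(\mathcal M\cap\ker G_j)\le\sum_i\dim(\mathcal V_i\cap\ker G_{j,i})$. Averaged over $G_j$, the $i$th term is at most
\[
\log(1+2^{\dim\mathcal V_i-b_j})\le1+(\dim\mathcal V_i-b_j)^+ .
\]
Now $\dim\mathcal V_i$ is a sum of $r$ independent contributions in $[0,k]$, one from each layer. Along one copy of $K$, the $N$ successive contributions have expected sum $H_{\tau^j}(K)$. Because the offset is uniform, $\E\dim\mathcal V_i\le rH_{\tau^j}(K)/N\le b_j$. The variance is at most $k^2r$, and hence
\begin{equation}\label{eq:loss}
H(D_j|O)\le(2+6k+k\sqrt r)n.
\end{equation}
For $j=\sv$ the same argument applies with $V$ and $\cK'$ in place of $U$ and $\cK$, and with $\mathcal V_i=\mathcal V$.

By \eqref{eq:r2}, \eqref{eq:gain} and \eqref{eq:loss}, we have $H(X_\cL^n|O)-2\sum_jH(D_j|O)>n$ for $n>tN$ and some choice of offsets. Lemma~\ref{lem:ah} completes the proof. \qed

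\section{Ten Terminals with a Given Source}\label{sec:given}

\begin{theorem}\label{thm:main}
From a Turing machine one can compute a finite list of instances, each with ten terminals and a modulo-sum of local functions, such that:
\begin{enumerate}
\item if the machine never halts, then every instance on the list is SW-optimal;
\item if it halts, then the sum rate $H(X_\cL)-1$ is achievable for some instance on the list.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
The set of SW-optimal instances with ten terminals is not recursively enumerable. In particular, SW optimality is undecidable.
\end{corollary}

Indeed, an enumeration of that set would give an enumeration of the machines that never halt.

\begin{remark}
For every sound proof system whose proofs can be checked by an algorithm, there is thus an SW-optimal instance whose optimality it cannot prove. By Tarski's theorem, no criterion consisting of effectively generated polynomial inequalities, as in \cite{TW}, covers all instances. Under Schanuel's conjecture the real exponential field is decidable \cite{MW}. The same conclusion then holds for effectively generated criteria involving entropies of auxiliary variables with computable cardinality bounds.
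\end{remark}

The proof of Theorem~\ref{thm:main} uses two ingredients besides Theorem~\ref{thm:general}. An \emph{action} of a finite set of generators assigns to each generator a permutation of $[N]$, for some $N$. Every word in the generators and their inverses then acts on $[N]$. A \emph{subgroup test} is a rational distribution on finitely many challenges. Each challenge consists of a finite set of words and a rule that accepts or rejects a point according to which of these words fix it. The \emph{value} of an action is the probability that a random challenge accepts a uniform point of $[N]$.

\begin{proposition}[\cite{AL1,AL2}]\label{prop:al}
From a Turing machine one can compute a subgroup test and a rational $\gamma>0$ such that some action has value $1$ if the machine halts, and every action has value at most $1-\gamma$ otherwise.
\end{proposition}

For a permutation $\sigma$ of $[\nu]$, let
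\[
K_\sigma=\{(A,B)\in\F_2^\nu\times\F_2^\nu:\ B_{\sigma(i)}=A_i\text{ for all }i\}.
\]
The second ingredient is proved in Appendix~\ref{app:rigid}.

\begin{lemma}\label{lem:rigid}
Let $A,B\in\F_2^\nu$ be random vectors, and let $\mathcal S,\mathcal T$ be uniform subsets of $[\nu]$, independent of each other and of $(A,B)$. Suppose that
\[
H(A),H(B)\ge(1-\epsilon)\nu,\qquad H(A_{\mathcal S},B_{\mathcal T}|\mathcal S,\mathcal T)\le(3/4+\epsilon)\nu.
\]
Then there is a random permutation $\sigma$ such that, for every linear map $\Phi$,
\[
|H(\Phi(A,B))-\E\dim\Phi K_\sigma|=O(\epsilon^{1/120}\nu).
\]
\end{lemma}

\subsection*{Proof of Theorem \ref{thm:main}}

\emph{The systems.}
Take the subgroup test of Proposition~\ref{prop:al}. Expanding each rule as a multilinear polynomial, we write the value of an action as
\[
\mathrm{val}=\sum_lc_l\,\mathrm{fix}(\mathcal W_l).
\]
Here the $c_l$ are rational, the $\mathcal W_l$ are finite sets of words, and $\mathrm{fix}(\mathcal W)$ is the fraction of points fixed by every word in $\mathcal W$. Using the word $gg^{-1}$, for a generator $g$, we may assume that the sum, the sets and the words are all nonempty.

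Let $\Gamma_l$ be the graph with a root and, for each word of $\mathcal W_l$, a cycle through the root that spells the word in the order in which its letters act. Its edges are directed and labeled by generators, and an inverse letter traverses its edge backwards. Number the edges of all these graphs by $e\in[m]$. Write an element of $\F_2^{2m}$ as $(A_e,B_e)_{e\in[m]}$, and assign to each vertex $v$ the linear form
\[
\phi_v=\sum_{e\text{ leaves }v}A_e+\sum_{e\text{ enters }v}B_e .
\]
Choose a rational $p>0$ with $p|c_l|\le1$ for all $l$ and $p\sum_lc_l^2\le\gamma/4$. Define a random linear map $\Phi_+$ as follows. For each $l$ with $c_l>0$, it outputs the forms of all non-root vertices of $\Gamma_l$, and it outputs the form of the root with probability $p|c_l|$, independently over $l$. Define $\Phi_-$ in the same way from the indices with $c_l<0$. Let $n_\pm$ be the expected number of forms output by $\Phi_\pm$.

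We use the following seven tests, padding matrices with zero rows.
\begin{center}
\begin{tabular}{c|l|l|l}
$j$&$\pi$&$\psi$&$a_j$\\\hline
1&identity&keeps $(A_e)_e$&$0$\\
2&identity&keeps $(B_e)_e$&$0$\\
3&keeps each bit independently with probability $1/2$&$0$&$3m/4$\\
4&keeps bits independently, $A_e$ and $B_e$ with probability $e/m$&$0$&$\sum_e(2e/m-e^2/m^2)$\\
5&for each label, $\sum A_e$ and $\sum B_e$ over its edges&$0$&number of labels used\\
6&$\Phi_+$&$0$&$a_+$\\
7&identity&$\Phi_-$&$a_-$
\end{tabular}
\end{center}
Put $c_*=m+n_+-n_--p$, and fix an integer $q\ge8/(p\gamma)$. We take one system for each pair $a_+,a_-\in[0,m]$ of multiples of $1/q$ with
\begin{equation}\label{eq:grid}
a_++a_-\le c_*+p\gamma/2.
\end{equation}

\emph{The subspace of an action.}
Index the bits of each half of $(\F_2^{2m})^N$ by $[m]\times[N]$. An action defines the permutation $\sigma(e,i)=(e,\sigma_e(i))$, where $\sigma_e$ is the permutation assigned to the label of $e$. The space $K_\sigma$ has dimension $mN$ and meets the bounds of tests 1--5 with equality.

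To evaluate tests 6 and 7, consider the $N$-fold cover of $\Gamma_l$ in which each edge $e$ from $v$ to $v'$ lifts to edges from $(v,i)$ to $(v',\sigma_e(i))$. A uniform element of $K_\sigma$ puts independent uniform bits on the lifted edges. The forms $\phi_v$ at the $N$ positions are the rows of the binary incidence matrix of the cover. The rank of a set of rows is its size minus the number of connected components that it contains entirely.

A component with $z\ge1$ vertices over the root is output entirely with probability $(p|c_l|)^z$. There are at most $N$ components, and exactly $N\,\mathrm{fix}(\mathcal W_l)$ of them have $z=1$. Test 6 measures the expected rank for $\Phi_+$, and test 7 measures $mN$ minus the expected rank for $\Phi_-$. Therefore
\begin{equation}\label{eq:val}
\Big|\frac{H_{\tau^6}(K_\sigma)+H_{\tau^7}(K_\sigma)}N-c_*-p(1-\mathrm{val})\Big|\le p^2\sum_lc_l^2\le\frac{p\gamma}4 .
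\end{equation}
If the machine halts, take an action of value $1$ and round its two normalized test values up to multiples of $1/q$. The resulting pair satisfies \eqref{eq:grid}. So one of our systems has a linear solution.

\emph{Recovering an action.}
Suppose that one of the systems has an $\epsilon$-solution $(A,B)$, and put $\epsilon'=\epsilon^{1/120}$. Tests 1--3 allow us to apply Lemma~\ref{lem:rigid} with $\nu=mN$ and $2\epsilon$ in place of $\epsilon$. Each $H_\tau$ is an average of differences of entropies of linear images. We thus obtain a random permutation $\sigma$ of $[m]\times[N]$ with
\[
\E H_{\tau^j}(K_\sigma)\le(a_j+O(m\epsilon'))N\qquad(j\in[7]).
\]
We correct $\sigma$ in two stages. If it is changed at $z$ arguments, the old and new spaces share a subspace of codimension at most $z$, so each test value changes by at most $2z$.

First, if $\sigma(e,i)=(e',i')$, this pair contributes $e/m+e'/m-ee'/m^2$ to test 4. Summing over pairs gives
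\[
H_{\tau^4}(K_\sigma)=a_4N+\frac1{2m^2}\sum_{\text{pairs}}(e-e')^2 .
\]
So on average $O(m^3\epsilon'N)$ pairs have $e\ne e'$. By rematching just these pairs we bring $\sigma$ to the form $(e,i)\mapsto(e,\sigma_e(i))$.

Second, fix a label $g$, and join $i$ to $\sigma_e(i)$ for every edge $e$ with that label. This gives a regular bipartite multigraph on $[N]\sqcup[N]$. Its contribution to test 5 is $2N$ minus its number of components. Let $z_g$ be the number of points $i$ at which these $\sigma_e$ do not all agree. Each such point lies in a component with at least two vertices on each side, so the contribution is at least $N+z_g/2$. Hence $\E\sum_gz_g=O(m^3\epsilon'N)$. Replacing all $\sigma_e$ with a common label by one of them changes $O(m^4\epsilon'N)$ arguments on average.

Now $\sigma$ comes from an action. By \eqref{eq:grid}, some realization satisfies
\[
\frac{H_{\tau^6}(K_\sigma)+H_{\tau^7}(K_\sigma)}N\le c_*+p\gamma/2+O(m^4\epsilon').
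\]
The implied constant is absolute, so we can compute a rational $\epsilon>0$ that makes the last term smaller than $p\gamma/4$. Then \eqref{eq:val} gives $\mathrm{val}>1-\gamma$, and the machine halts.

With this $\epsilon$, apply Theorem~\ref{thm:general} to each system. As $J=7$, the resulting instances have ten terminals, and they have the two stated properties. \qed

\section{Many Terminals with All I.I.D. Sources}\label{sec:all}

We turn to the class $\Fiid$. Membership depends only on which inputs have equal function values. We therefore describe a function by its alphabets and the list of pairs that it identifies. The necessary condition of \cite{HK} and the pseudo-identity criterion of \cite{Wat} for smooth sources can both be checked in time polynomial in this description.

\begin{theorem}\label{thm:np}
With this description, deciding membership in $\Fiid$ is coNP-hard. This holds even if all terminals but one are binary and every value of the function has at most two preimages.
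\end{theorem}

We reduce from satisfiability of CNF formulas in which each variable occurs in exactly three clauses, twice positively and once negatively. This problem is NP-complete by the standard reduction \cite{Tovey}: remove pure literals, give each occurrence its own variable, join the copies by a cycle of implications, and negate variables where necessary.

Let the clauses be $1,\dots,J$, each with a binary terminal. Terminal $0$ has two symbols $v_0,v_1$ for each variable $v$. An input is a symbol of terminal $0$ together with a vector in $\F_2^J$, whose unit vectors we denote by $e_c$. If $v$ occurs negatively in clause $c_1$ and positively in clauses $c_2,c_3$, the function $f$ identifies the three disjoint pairs
\begin{align*}
\mathcal E_{v,c_1}&=\{(v_0,0),\ (v_1,e_{c_1})\},\\
\mathcal E_{v,c_2}&=\{(v_1,0),\ (v_0,e_{c_2})\},\\
\mathcal E_{v,c_3}&=\{(v_0,e_{c_1}),\ (v_1,e_{c_1}+e_{c_3})\}.
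\end{align*}
It identifies nothing else. The two points of $\mathcal E_{v,c}$ differ exactly at terminals $0$ and $c$. For an input $x$, write $x+e_c$ for the input with bit $c$ flipped. We show that $f\in\Fiid$ if and only if the formula is unsatisfiable.

\subsection{Proof of ``if'' part}

Let $P$ be positive. Call $\mathcal E_{v,c}=\{x,y\}$ \emph{dominated} if $P(y+e_c)\ge P(x)$ or $P(x+e_c)\ge P(y)$. If $\mathcal E_{v,c_1}$ is not dominated, then
\[
P(v_1,0)<P(v_0,0),\qquad P(v_0,e_{c_1})<P(v_1,e_{c_1}).
\]
These inequalities make $\mathcal E_{v,c_2}$ and $\mathcal E_{v,c_3}$ dominated. Set $v$ to false exactly when $\mathcal E_{v,c_1}$ is not dominated. Every undominated pair then corresponds to a true literal. Since the formula is unsatisfiable, all the pairs of some clause $c$ are dominated.

Let $F=f(X_\cL)$ and $\cA=\cL\setminus\{c\}$. We claim that the channel $X_c\to X_\cA$ is a degraded version of $X_c\to F$. The value $F$ determines $X_c$ unless it is the value of a pair $\mathcal E_{v,c}$. For such a pair, domination provides $z\in\mathcal X_\cA$ such that
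\[
\Pr(X_c=\beta,\ X_\cA=z)\ge\Pr(X_c=\beta,\ X_\cL\in\mathcal E_{v,c})\qquad(\beta=0,1).
\]
Different variables $v$ give different $z$. Map the value of each such pair to its $z$. Map the other values at random, according to the bit $X_c$ that they determine, so as to fill the remaining mass of the law of $(X_c,X_\cA)$. This proves the claim.

No identified pair differs only at $c$, and no two identified pairs are translates of each other by $e_c$. So Lemma~\ref{lem:inf} applies to both $\{c\}$ and $\cA$. For any codes with vanishing error, data processing now gives
\[
H(X_c^n|M_\cL)\le H(X_c^n|M_c,F^n)+o(n)\le H(X_c^n|M_c,X_\cA^n)+o(n)=o(n).
\]
Also $H(X_\cA^n|M_\cL,X_c^n)=o(n)$. Hence \eqref{eq:amb} is impossible, and $(f,P)$ is SW-optimal. \qed

\subsection{Proof of ``only if'' part}

Fix a satisfying assignment. For each clause $c$, choose the pair $\{x^c,y^c\}$ of one true literal, and let $P_0$ be uniform on the chosen points. The chosen points of a variable $v$ lie in $\mathcal E_{v,c_1}$ or in $\mathcal E_{v,c_2}\cup\mathcal E_{v,c_3}$. Neither set contains two points that differ only at one clause terminal. Thus
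\begin{equation}\label{eq:hyb}
P_0(x^c+e_c)=P_0(y^c+e_c)=0\qquad(c\in[J]).
\end{equation}

The blocks $\mathbf x=(x^1,\dots,x^J)$ and $\mathbf y=(y^1,\dots,y^J)$ have the same function values and differ at every terminal. Let $O_\ell$ describe the block of terminal $\ell$ completely, except that it does not distinguish $\mathbf x_\ell$ from $\mathbf y_\ell$. Let $\beta_\ell\in\{0,1\}\subset\F_3$ indicate that this block is $\mathbf y_\ell$, and put $D_c=\beta_c-\beta_0$.

The descriptions and the $D_c$ determine the function values. Indeed, if some description is unambiguous or some $D_c\ne0$, then all $\beta_\ell$ are determined. Otherwise the source block is $\mathbf x$ or $\mathbf y$.

Under $P_0$, \eqref{eq:hyb} shows that every $D_c$ vanishes when all descriptions are ambiguous. Hence $2\sum_cH(D_c|O)=0<H(X_\cL^J|O)$. By continuity, the inequality $2\sum_cH(D_c|O)<H(X_\cL^J|O)$ also holds for positive $P$ close to $P_0$. Lemma~\ref{lem:ah} shows that $(f,P)$ is not SW-optimal. \qed

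\section{Conclusion}

We have shown that SW optimality for a given function and a given positive i.i.d.\ source is undecidable, and that no effective converse method can be complete for it. Exact criteria such as that of \cite{TW} must therefore be confined to restricted families. We do not know the smallest number of terminals for which undecidability holds; our argument does not cover two. For classification over all positive i.i.d.\ sources we have proved only coNP-hardness, with an unbounded number of terminals and a description much shorter than the table of the function. We leave open whether membership in $\Fiid$ is decidable.

\appendices
\section{Technical Lemmas}

The first lemma is a block form of the scheme of Ahlswede and Han \cite{AH}.

\begin{lemma}\label{lem:ah}
Let $O_\ell$ be a function of $X_\ell^n$, and let $O=(O_\ell)_\ell$. Let each of finitely many vectors $D_j$ over a finite field be the difference of two vectors, each computable from the block of one terminal. If $O$ and the $D_j$ determine the $n$ function values, then every sum rate above
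\[
H(X_\cL)-\frac1n\Big[H(X_\cL^n|O)-2\sum_jH(D_j|O)\Big]
\]
is achievable.
\end{lemma}

\begin{proof}
Code over many independent blocks. SW coding conveys the descriptions at $H(O)=nH(X_\cL)-H(X_\cL^n|O)$ bits per block. A linear code conveys $D_j$, with side information $O$, at $H(D_j|O)$ bits per block. As in \cite{KM}, both terminals involved apply this code, and the decoder subtracts their outputs.
\end{proof}

The next lemma goes back to \cite{HK}. The proof is the informative-structure argument of \cite{KW16,Wat}.

\begin{lemma}\label{lem:inf}
If $P$ is positive and $x_\cA\mapsto f(x_\cA,\cdot)$ is injective, then all codes with vanishing error satisfy $H(X_\cA^n|M_\cA,X_{\cA^c}^n)=o(n)$.
\end{lemma}

\begin{proof}
Replace the $i$th letter of $X_{\cA^c}^n$ by each possible value in turn, recompute $M_{\cA^c}$, and run the decoder. Each run errs with probability at most $1/\min P$ times the original error probability. If none errs, the outputs determine the $i$th letter of $X_\cA^n$. Now apply Fano's inequality to each letter.
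\end{proof}

\begin{lemma}[Marton \cite{Marton}]\label{lem:marton}
Let $\mu$ be a product distribution and $\mu'$ any distribution on strings of length $N$ over a finite alphabet. They have a coupling with expected Hamming distance at most $\sqrt{N D(\mu'\|\mu)}$.
\end{lemma}

\section{Proof of Lemma \ref{lem:rigid}}\label{app:rigid}

We may assume that $\epsilon$ is below a small absolute constant. Put $\lambda=\epsilon^{1/3}$ and $\delta=\lambda^{1/5}$.

\emph{Step 1: Pairwise information.}
Let $\mathcal S$ and $\mathcal T$ now contain each index independently with probabilities $p$ and $q$. Put $C=(p,q,\mathcal S,\mathcal T,A_{\mathcal S},B_{\mathcal T})$. We write $H_C$ and $I_C$ for quantities computed under the conditional law given the value of $C$. For any function $\phi$ of that law,
\begin{equation}\label{eq:russo}
-(1-p)\,\partial_p\E\phi=\E\sum_i\Delta_i\phi,
\end{equation}
where $\Delta_i\phi$ is the expected decrease of $\phi$ when $A_i$ is revealed in addition to $C$. This follows by differentiating the probability of each set $\mathcal S$. In the same way, the polynomial $g(p,q)=H(A_{\mathcal S},B_{\mathcal T}|\mathcal S,\mathcal T)/\nu$ satisfies
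\[
-(1-p)(1-q)\nu g_{pq}=\E\sum_{i,j}I_C(A_i;B_j),\qquad-(1-p)^2\nu g_{pp}=\E\sum_{i\ne i'}I_C(A_i;A_{i'}),
\]
and symmetrically for $g_{qq}$.

In particular $g$ is concave in each variable. From $g(0,q)\ge q(1-\epsilon)$ and $g(1,q)\ge1-\epsilon$, we see that $w=g-(p+q-pq)+\epsilon$ is nonnegative. It is also concave in each variable, and $w(1/2,1/2)\le2\epsilon$. A nonnegative concave function on $[0,1]$ is at most twice its value at $1/2$. Thus $0\le w\le8\epsilon$, and concavity gives $|w_p|,|w_q|\le8\epsilon/\lambda$ on $[\lambda,2\lambda]^2$.

Take $(p,q)$ uniform on this square. The averages of $w_{pq}$, $w_{pp}$ and $w_{qq}$ are $O(\epsilon/\lambda^2)=O(\lambda)$. Hence
\begin{align}
\E\sum_{i,j}I_C(A_i;B_j)&\ge(1-O(\lambda))\nu,\label{eq:cross}\\
\E\sum_{i\ne i'}\big[I_C(A_i;A_{i'})+I_C(B_i;B_{i'})\big]&=O(\lambda\nu).\label{eq:same}
\end{align}
For each $p,q\le2\lambda$ we also have $I(C;A,B)\le4\lambda\nu$, so
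\begin{equation}\label{eq:def}
\E\sum_i(1-H_C(A_i))\le\nu-H(A|C)\le5\lambda\nu,
\end{equation}
and likewise for $B$.

\emph{Step 2: Nearly constant bits.}
Call a bit \emph{frozen} if its entropy $H_C$ is at most $\delta$. Apply \eqref{eq:russo} to the concave function $\phi_j=\min\{H_C(B_j),\delta\}$. We always have $\Delta_i\phi_j\ge0$, and $\Delta_i\phi_j\ge I_C(A_i;B_j)$ when $B_j$ is frozen. For each $q$, therefore,
\[
\int_\lambda^{2\lambda}\E\sum_{B_j\text{ frozen}}\sum_iI_C(A_i;B_j)\,dp\le\sum_j(\delta-\E\phi_j)\Big|_{p=2\lambda}=O(\delta\lambda\nu),
\]
because \eqref{eq:def} bounds the expected number of frozen bits by $O(\lambda\nu)$. The same holds with $A$ and $B$ exchanged. So pairs with a frozen member contribute $O(\delta\nu)$ to \eqref{eq:cross}.

\emph{Step 3: Correlations.}
A bit that is not frozen has conditional variance at least $\delta^2/4$, since $h(x)\le2\sqrt{x(1-x)}$. By Pinsker's inequality, the conditional correlation coefficient $\rho$ of two such bits satisfies $\rho^2\le16\delta^{-4}I_C$. Let $\Sigma$ be the sum of $\rho^2$ over ordered pairs of distinct unfrozen bits on the same side. By \eqref{eq:same}, $\E\Sigma=O(\delta\nu)$.

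Let $\mathbf a_i,\mathbf b_j$ be the centered and normalized unfrozen bits, viewed as unit vectors in $L^2$, and let $\rho_{ij}=\langle\mathbf a_i,\mathbf b_j\rangle$. For any sets $\mathcal P,\mathcal Q$ of their indices,
\begin{equation}\label{eq:bessel}
\sum_{i\in\mathcal P,\,j\in\mathcal Q}\rho_{ij}^2=\Big\langle\sum_{i\in\mathcal P}\mathbf a_i\otimes\mathbf a_i,\ \sum_{j\in\mathcal Q}\mathbf b_j\otimes\mathbf b_j\Big\rangle\le\sqrt{(|\mathcal P|+\Sigma)(|\mathcal Q|+\Sigma)}.
\end{equation}
Call a bit \emph{good} if $H_C\ge1-\delta$ and it has $|\rho|<1/2$ with every other unfrozen bit on its side. By \eqref{eq:def} and the bound on $\Sigma$, on average $O(\delta\nu)$ bits are not good. For two unfrozen bits, $I_C\le\log(1+\rho^2)\le2\rho^2$. Step 2 and \eqref{eq:bessel} now show that all pairs other than pairs of good bits contribute $O(\sqrt\delta\,\nu)$ to \eqref{eq:cross}.

\emph{Step 4: A matching.}
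The conditional joint law of two good bits has the form $P(x)P(y)(1+z)$, where $z=\rho\,\mathbf a(x)\mathbf b(y)$. Here the marginal probabilities are $1/2+O(\sqrt\delta)$, and the values of $\mathbf a,\mathbf b$ are $\pm1+O(\sqrt\delta)$. Their mutual information is $\sum_{x,y}P(x)P(y)z^2\chi(z)$, where
\[
\chi(z)=\frac{(1+z)\ln(1+z)-z}{z^2\ln2}
\]
is H\"older continuous with exponent $1/2$ on $[-1,2]$. Moreover
\[
\frac{\chi(\rho)+\chi(-\rho)}2=\sum_{l\ge1}\frac{\rho^{2l-2}}{2l(2l-1)\ln2}\le1-\frac{1-\rho^2}4,
\]
since the coefficients sum to $1$ and the first is below $3/4$. Thus
\[
I_C(A_i;B_j)\le\rho_{ij}^2\Big(1-\frac{1-\rho_{ij}^2}4+O(\delta^{1/4})\Big).
\]
By \eqref{eq:bessel}, $\E\sum\rho_{ij}^2\le(1+O(\delta))\nu$. Combining these bounds with \eqref{eq:cross}, and summing over good pairs only, we find
\begin{equation}\label{eq:match}
\E\sum\rho_{ij}^2\ge(1-O(\delta^{1/4}))\nu,\qquad\E\sum\rho_{ij}^2(1-\rho_{ij}^2)=O(\delta^{1/4}\nu).
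\end{equation}

The good pairs with $\rho_{ij}^2\ge3/4$ form a matching, because two unit vectors within $30^\circ$ of a common line have $|\rho|\ge1/2$. By \eqref{eq:match}, its expected size is $(1-O(\delta^{1/4}))\nu$. For a matched pair and a suitable constant $c_i\in\F_2$, the conditional probability of $B_j\ne A_i+c_i$ is at most $1-\rho_{ij}^2+O(\sqrt\delta)$.

Extend the matching to a permutation $\sigma$, put $c_i=0$ for unmatched $i$, and define $\hat B_{\sigma(i)}=A_i+c_i$. Both $\sigma$ and the $c_i$ are functions of $C$. By \eqref{eq:match}, the vectors $B$ and $\hat B$ differ in $O(\delta^{1/4}\nu)=O(\epsilon^{1/60}\nu)$ coordinates on average. Hence $H(B+\hat B)=O(\epsilon^{1/120}\nu)$.

\emph{Step 5: Linear images.}
For every linear map $\Phi$,
\[
|H(\Phi(A,B))-H(\Phi(A,\hat B)|C)|\le I(C;A,B)+H(B+\hat B)=O(\epsilon^{1/120}\nu).
\]
Given $C$, the vector $(A,\hat B)$ lies in a coset of the $\nu$-dimensional space $K_\sigma$. By \eqref{eq:def}, its conditional entropy is at least $\nu-5\lambda\nu$. Therefore
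\[
0\le\E\dim\Phi K_\sigma-H(\Phi(A,\hat B)|C)\le5\lambda\nu,
\]
and the lemma follows. \qed

\end{document}
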